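# Minimax estimation of the spectral distribution of a high-dimensional integrated covariance matrix from noisy high-frequency observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the spectral distribution of the integrated covariance (ICV) matrix of a $p$-dimensional diffusion from $n$ noisy observations. We show that, for all $n$ and $p$, the minimax risk in Wasserstein distance is of order
$$\log(1+p^{1/2}n^{-1/4})\big/\log(1+p).$$
Consistent estimation is therefore possible exactly when $p\le n^{1/2+o(1)}$. The covolatility may vary arbitrarily in time, subject to a bound on its norm. The noise may have unknown, time-varying cross-sectional and serial covariances, and the observations may be asynchronous. The main tool is a finite-sample inversion of the Marčenko–Pastur relation for vectors with different covariance matrices. A variant of the estimator tolerates leverage, strong factors and heavy-tailed noise. We also obtain the minimax rate for estimating the population spectrum from i.i.d. Gaussian data.

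## 1. Introduction

### 1.1. Motivation

Let the latent log prices of $p$ assets follow
$$dX_t=\mu_t\,dt+\Theta_t\,dW_t,\qquad t\in[0,1],\tag{1.1}$$
where $W$ is a standard $p$-dimensional Brownian motion. Our target is the spectral distribution of
$$\mathrm{ICV}=\int_0^1\Theta_t\Theta_t^T\,dt .$$
Prices are recorded $n$ times with additive noise, which reduces the effective sample size to $\sqrt n$ (Gloter and Jacod, 2001). Once $p$ is comparable with $\sqrt n$, the eigenvalues of the usual estimators are distorted.

Xia and Zheng (2018) gave two consistent procedures. Both require the class $\mathcal C$ of Zheng and Li (2011), in which $\Theta_t=\gamma_t\Lambda$ with $\gamma_t$ scalar, so that correlations never change.

- Their Approach I (Theorems 2.1 and 2.2 there) covers $p\asymp\sqrt n$, for i.i.d. noise with diagonal covariance.
- Their Approach II (Theorem 2.3 there) permits dependent noise, but needs $p=O(n^{1-\alpha})$ with $\alpha>1/2$.

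Neither comes with a rate, and asynchronous observations are treated heuristically. The authors also argue that inference is impossible in general without a structural assumption on $\Theta$. Wang, Xia and Zhou (2019) allow multiple transactions, again within class $\mathcal C$. Heinrich and Podolskij (2014) describe the limiting spectrum of realized covariance for more general $\Theta$, without noise.

Sharp rates appear to be unknown even for $N$ i.i.d. observations. El Karoui (2008) proved consistency when $p\asymp N$. Kong and Valiant (2017) proved consistency when $p\le N^{1+o(1)}$ under a fourth-moment condition; their bound is of order $\log\log p/\log p$ when $p\asymp N$. Deitmar (2025) gives numerical evidence that $1/\log N$ cannot be beaten. The analogous problem for quantum states was studied by Fanizza, O'Donnell and Wadhwa (2026) and by Bakshi, Singh and Tan (2026), in a different observation model.

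### 1.2. Summary of main results

Put
$$\mathcal R(p,N)=\frac{\log(1+\sqrt{p/N})}{\log(1+p)} .$$
Our main result, Theorem 2.2, gives an estimator with risk $O(\mathcal R(p,\sqrt n))$ without class $\mathcal C$ or any regularity in time. Theorem 2.3 gives a matching lower bound. The rate is $n^{-1/4}$ for fixed $p$ and $1/\log n$ for $p\asymp\sqrt n$. It tends to zero if and only if $p\le n^{1/2+o(1)}$.

After a randomized pre-averaging, the estimator has two steps.

- Step 1 estimates the Stieltjes transform of a signed sum of unknown covariance matrices, using one vector from each (Theorem 2.1).
- Step 2 fits a distribution to this transform.

Several ingredients come from earlier work. Pre-averaging is due to Jacod et al. (2009), trigonometric weights appear in Reiß (2011), and cancelling noise between two scales goes back to Zhang, Mykland and Aït-Sahalia (2005). Step 1 runs backwards the deterministic equivalent for heterogeneous samples (see Louart and Couillet, 2018). It is related to free deconvolution by subordination (Arizmendi, Tarrago and Vargas, 2020) and to the debiasing weights of Niu et al. (2025). Step 2 follows the fitting idea of El Karoui (2008) and the polynomial approximation argument of Kong and Valiant (2017).

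The lower bound combines moment-matching priors (Lepski, Nemirovski and Spokoiny, 1999; Kong and Valiant, 2017) with the likelihood ratio of a spiked model (Onatski, Moreira and Hallin, 2013). Randomly rotated spectra with matching moments are also used by Yang (2026) and in the quantum lower bounds surveyed by Fanizza et al. (2026).

Section 2 states the results and Section 3 concludes. The proofs are in the appendices.

**Notation.** The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. The empirical spectral distribution of a real symmetric matrix $A$ is $F^A$. We write $m_F(z)=\int(\lambda-z)^{-1}dF(\lambda)$, $m_A=m_{F^A}$, and
$$\|m\|_{(h)}=\int_{\mathbb R}|m(x+ih)|\,dx .$$
The Wasserstein distance $\mathcal W(F,G)$ is the supremum of $\int f\,d(F-G)$ over $|f'|\le1$. Restricting also to $|f''|\le1/b$ defines $\mathcal W_b\le\mathcal W$. We use
$$\mathcal W(F^A,F^B)\le\frac{\|A-B\|_1}{p}\le\frac{\|A-B\|_F}{\sqrt p},\qquad \|m_F-m_G\|_{(h)}\le\frac\pi h\,\mathcal W(F,G).\tag{1.2}$$
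The first bound is Lidskii's inequality. The last follows by coupling $F$ and $G$ and applying Cauchy–Schwarz in $x$.

Throughout, $y=p/\sqrt n$ and $\theta=1/32$. Constants $C$ are absolute in Theorem 2.1 and Appendix A. Elsewhere they may depend on the model constants $K,q,\sigma$.

## 2. Main results

### 2.1. Preliminary: randomized pre-averaging

We observe $Y_1,\dots,Y_n$ with coordinates $Y_i^j=X^j_{\tau_i^j}+\varepsilon_i^j$.

**Assumption A.** There are constants $K\ge1$ and $q\in\{0,1,\dots\}$ such that:

- (A.i) $\|\Theta_t\|\le1$ and $|\mu_t|^2\le Kp$ for all $t$;
- (A.ii) $\max(i-q,0)/n\le\tau_i^j\le i/n$;
- (A.iii) given $(\mu,\Theta,\tau)$, $W$ is a Brownian motion independent of the noise;
- (A.iv) given $(\mu,\Theta,\tau)$, the sequence $(\varepsilon_i)$ is centered and $q$-dependent, with $\mathbb Ee^{\langle u,\varepsilon_i\rangle}\le e^{K|u|^2/2}$ for all $u\in\mathbb R^p$.

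The constant $1$ in (A.i) fixes the units. The noise need not be stationary, and its coordinates may be dependent. Previous-tick sampling with gaps of at most $q/n$ is allowed. Leverage is treated in Section 2.5.

Let $k=\lfloor\sqrt n\rfloor$. A *window* is a pair $v=(\ell,i_0)$, with $\ell\in\{k,2k\}$ and $i_0\in\ell\mathbb Z$, whose span $[i_0-\ell,i_0+\ell]$ lies in $[k,n]$. There are at most $3\sqrt n$ windows. Set
$$g_v(i)=\cos\frac{\pi(i-i_0)}{2\ell}\,\mathbf 1\{|i-i_0|\le\ell\},\qquad \xi_v=\sum_ig_v(i)(Y_i-Y_{i-1}).$$
Let $\alpha_v=4/3$ if $\ell=2k$, and $\alpha_v=-1/3$ if $\ell=k$. With these coefficients the noise cancels in the mean of $\sum_v\alpha_v\xi_v\xi_v^T$ to leading order.

To obtain independent vectors we thin the windows at random. Call two distinct windows *neighbors* if their spans are less than $k$ apart. The number $\deg v$ of neighbors of $v$ is bounded by an absolute constant. Give the windows independent uniform labels, and select $v$ if its label is smaller than those of all its neighbors. This has probability $1/(1+\deg v)$. For each selected window put
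$$x_v=\{|\alpha_v|(1+\deg v)\}^{1/2}\xi_v,\qquad a_v=\operatorname{sign}\alpha_v.\tag{2.1}$$

### 2.2. Step 1: From the sample to the Stieltjes transform

This step applies to general independent vectors $x_1,\dots,x_N\in\mathbb R^p$ and fixed signs $a_i\in\{\pm1\}$. Write
$$P_i=x_ix_i^T,\qquad \Gamma_i=\mathbb EP_i,\qquad S=\sum_ia_iP_i,\qquad T=\sum_ia_i\Gamma_i .$$

**Assumption B.** For some $s>0$ and all $i$:

- (B.i) $\mathbb E\exp(\langle u,x_i\rangle^2/s)\le2$ for all unit vectors $u$;
- (B.ii) $\mathbb E|x_i^TAx_i-\operatorname{tr}A\Gamma_i|^2\le s^2\|A\|_F^2$ for all $A\in\mathbb C^{p\times p}$.

Let $\chi(t)=2/(1+\sqrt{1-4t})$ and $V=\|\sum_i|x_i|^2P_i\|$. Fix $h>0$ and $z$ with $\Im z=h$. If $V\le\theta^2h^2$, let $\hat Q(z)$ be the solution of
$$Q=\Big(\sum_ia_i\,\chi(a_ix_i^TQx_i)\,P_i-zI\Big)^{-1},\qquad\|Q\|\le2/h.\tag{2.2}$$
By Lemma A.1 it exists, is unique and can be computed by iteration. If $V>\theta^2h^2$, let $\hat Q(z)=(S-zI)^{-1}$. Put $\hat m(z)=p^{-1}\operatorname{tr}\hat Q(z)$.

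Equation (2.2) gives each observation its own complex weight, which offsets the effect of that observation on the resolvent.

**Theorem 2.1.** *There are absolute constants $C_0,C$ such that, under Assumption B, for every $h\ge C_0s\sqrt{p(N+p)}$,*
$$\mathbb E\|\hat m-m_T\|_{(h)}\le C/\sqrt p .$$

The matrices $\Gamma_i$ may all be different and need not commute.

### 2.3. Step 2: From the Stieltjes transform to the spectrum

Let $M=2p^{1/8}$. Let $\hat F$ be a measurable minimizer, over distributions $F$ on $[0,1]$, of the convex function
$$D(F)=\|m_F-\hat m\|_{(h)}+\frac{\mathbf 1\{h<1\}}{hM^2}\,\mathcal W_{hM}(F,F^S).\tag{2.3}$$
A minimizer exists because $D$ is $\mathcal W$-continuous on a compact set. The second term uses the sample spectrum at coarse scales, where it is already accurate.

**Theorem 2.2.** *Under Assumption A, compute $\hat F$ from the vectors (2.1) with $h=C_1\sqrt y\,(1+y)^{3/2}$, where $C_1=C_1(K,q)$ is sufficiently large. Then, for all $n$ and $p$,*
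$$\mathbb E\,\mathcal W(\hat F,F^{\mathrm{ICV}})\le C\,\mathcal R(p,\sqrt n).$$

Thus a bound on the norm of $\Theta$ can replace the structural assumption $\Theta_t=\gamma_t\Lambda$. Neither the spot volatility nor the noise covariance has to be estimated.

### 2.4. The lower bound

**Theorem 2.3.** *Let $X_t=\Sigma^{1/2}W_t$ and $Y_i=X_{i/n}+\varepsilon_i$, with i.i.d. $N(0,\sigma^2I)$ noise independent of $W$ and $\sigma>0$ known. There is $c=c(\sigma)>0$ such that, for all $n$ and $p$, every estimator $\check F$, possibly randomized, satisfies*
$$\sup_{I/4\preceq\Sigma\preceq3I/4}\mathbb E\,\mathcal W(\check F,F^\Sigma)\ge c\,\mathcal R(p,\sqrt n).$$

This model satisfies Assumption A when $K\ge\sigma^2$, so Theorem 2.2 is minimax optimal up to constants. In particular, time-varying correlations, unknown noise and bounded asynchronicity do not affect the rate. The same proofs settle the i.i.d. problem.

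**Corollary 2.1.** *Given $N$ i.i.d. samples from $N(0,\Sigma)$ with $\|\Sigma\|\le1$, the minimax $\mathcal W$-risk for $F^\Sigma$ lies between two absolute constant multiples of $\mathcal R(p,N)$.*

### 2.5. Leverage, factors and heavy tails

We now take synchronous observations from (1.1), with covolatility $\Theta_t+\Theta_t'$ and adapted coefficients.

**Assumption C.** Condition (A.i) holds and, for some $\eta\in(0,1]$:

- (C.i) the columns of all the $\Theta'_t$ lie in one subspace of dimension at most $\eta p$;
- (C.ii) $\Theta$ is independent of $(I-\Pi)W$ for a nonrandom orthogonal projection $\Pi$ of rank at most $\eta p$;
- (C.iii) the noise is independent of $(\Theta,W)$. Either it satisfies (A.iv), or $\varepsilon_i^j=\sigma e_i^j$, where $\sigma^2\le K$ and the $e_i^j$ are i.i.d. from a fixed law with mean $0$ and variance $1$.

Let $\mathrm{ICV}^\circ=\int_0^1\Theta_t\Theta_t^Tdt$. It differs from ICV by a matrix of rank at most $2\eta p$, so the two spectral distribution functions differ by at most $2\eta$.

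Take $h=C_2(1+y)^2$ with $C_2=C_2(K,q)$ sufficiently large. In the matrix with columns (2.1), replace each singular value exceeding $\sqrt{\theta h}$ by $\sqrt{\theta h}$. Apply Steps 1 and 2 to the resulting columns, and call the estimator $\tilde F$.

**Theorem 2.4.** *Under Assumption C,*
$$\mathbb E\,\mathcal W(\tilde F,F^{\mathrm{ICV}^\circ})\le C\,\frac{\log(2+y)}{\log(2+\min\{p,1/\eta'\})}.$$
*Here $\eta'=\eta$ in the first case of (C.iii). In the second case $\eta'=\eta+o(1)$ as $n\to\infty$, where the $o(1)$ depends only on the law of $e_i^j$.*

**Remark 2.1.** The estimator does not use $\eta$ or $\Pi$. It keeps the optimal rate when $p\ge\sqrt n$ and $\eta'\le p^{-\delta}$ for a fixed $\delta>0$.

The theorem also covers the setting of Approach I of Xia and Zheng (2018), with nonrandom $\Lambda$ and i.i.d. noise entries. There $y$ is bounded, $\gamma$ depends on $o(p)$ coordinates of $W$, and the limiting spectrum has bounded support. After a change of units, split $\Lambda$ into a bounded part and a part of rank $o(p)$. Assumption C then holds with $\eta\to0$, so $\tilde F$ is consistent in probability.

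### 2.6. A remark about lower dimensions

The setting of Approach II has $p=o(\sqrt n)$, and there a standard argument shows that no inversion is needed. Suppose the observations are synchronous, the coefficients are adapted with $|\mu_t|^2+\|\Theta_t\|_F^2\le Kp$, and $\mathbb E|\sum_ic_i\varepsilon_i|^2\le Kp\sum_ic_i^2$ for all real $c_i$. Use all windows of a single width $\ell$, with $\sqrt n\le\ell\le n/p$, and let $S_\ell=\sum_v\xi_v\xi_v^T$. Then
$$\mathbb E\,\mathcal W(F^{S_\ell},F^{\mathrm{ICV}})\le C\big(\sqrt{p\ell/n}+\sqrt n/\ell\big),$$
which tends to zero if $\sqrt n\ll\ell\ll n/p$.

To see this, put $\zeta_v=\int g_v(\lceil nt\rceil)\Theta_tdW_t$. Along alternate windows, the matrices $\zeta_v\zeta_v^T-\int g_v^2\Theta_t\Theta_t^Tdt$ are martingale differences. By the Burkholder–Davis–Gundy inequality, each has mean squared Frobenius norm $O((p\ell/n)^2)$. Also $\sum_vg_v^2=1$ outside a time set of length $O(\ell/n)$. Finally,
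$$\sum_v\mathbb E|\zeta_v|^2\le Cp,\qquad\sum_v\mathbb E|\xi_v-\zeta_v|^2\le Cp(\ell/n+n/\ell^2).$$
The claim follows from Cauchy–Schwarz and (1.2).

## 3. Conclusion

- The minimax rate for the spectral distribution of ICV is $\mathcal R(p,\sqrt n)$, for every dimension and sample size.
- One estimator attains it with general covolatility, dependent noise and asynchronous observations.
- A clipped version remains consistent under low-rank leverage, strong factors and finite-variance noise.

We have not optimized constants or studied numerical performance. Unrestricted leverage with $p\gtrsim\sqrt n$ is not covered.

## Appendix A. Proof of Theorem 2.1

By (B.i), $\|\Gamma_i\|\le s$ and $\mathbb E\langle u,x_i\rangle^4\le2s^2$ for unit $u$. For complex $t_i$ and $b_i\ge|t_i|$, Cauchy–Schwarz gives
$$\Big\|\sum_it_iP_i\Big\|\le\Big\|\sum_ib_iP_i\Big\|.\tag{A.1}$$
On $|t|\le1/16$ we have $|\chi|\le2$ and $|\chi'|\le2$. Also $\chi(t(1-t))=1/(1-t)$ for small $t$.

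### A.1. The fixed point

On $\mathcal B=\{A\in\mathbb C^{p\times p}:\|A\|\le2/h\}$ define
$$\omega_i(A)=a_i\chi(a_ix_i^TAx_i),\qquad H(A)=\sum_i\omega_i(A)P_i,\qquad\Psi(A)=(H(A)-zI)^{-1}.$$

**Lemma A.1.** *If $V\le\theta^2h^2$, then $\|H(A)-S\|\le4\theta^2h$ on $\mathcal B$. Moreover, $\Psi$ maps $\mathcal B$ into itself and is $\frac12$-Lipschitz in both $\|\cdot\|$ and $\|\cdot\|_1$.*

*Proof.* Since $|x_i|^4\le V$, we have $|x_i|^2\le\theta h$ and $|x_i^TAx_i|\le1/16$. Hence $|\omega_i(A)-a_i|\le4|x_i|^2/h$, and (A.1) gives the first claim. As $\|(S-zI)^{-1}\|\le1/h$, it follows that $\Psi(A)\in\mathcal B$.

By (A.1) again, $\|H(A)-H(B)\|\le2V\|A-B\|$. Expanding $A-B$ in its singular value decomposition gives
$$\|H(A)-H(B)\|_1\le2\sum_i|x_i|^2|x_i^T(A-B)x_i|\le2V\|A-B\|_1 .$$
By the resolvent identity, both Lipschitz constants are at most $8V/h^2\le1/2$. ∎

### A.2. A good event

Let $\mathcal E$ be the event that
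$$V\le\theta^2h^2,\qquad sp\Big\|\sum_iP_i\Big\|\le\theta^2h^2,\qquad\max_j\Big\|\sum_{i\le j}a_i(P_i-\Gamma_i)\Big\|\le\theta h .$$

**Lemma A.2.** *With probability at least $1-4e^{-p}$, $\|\sum_iP_i\|\le Cs(N+p)$. If $C_0$ is large, then $\mathbb P(\mathcal E^c)\le C/p$.*

*Proof.* Fix a unit vector $u$. The variables $u^T(P_i-\Gamma_i)u$ are independent, centered and subexponential with scale $Cs$. By the maximal form of Bernstein's inequality, all their partial sums are bounded by $Cs(\sqrt{Np}+p)$ outside an event of probability $2e^{-4p}$. The same holds with the signs $a_i$ inserted. A union bound over a $1/4$-net of size $9^p$ gives the first claim and the last two conditions of $\mathcal E$.

A $1/2$-net of size $5^p$ gives $\mathbb P(|x_i|^2>16sp)\le2e^{-2p}$, and Minkowski's inequality gives $\mathbb E|x_i|^8\le C(sp)^4$. Now
$$V\le16sp\Big\|\sum_iP_i\Big\|+\sum_i|x_i|^4\mathbf 1\{|x_i|^2>16sp\}.$$
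The last sum has mean at most $CNs^2p^2e^{-p}$, so it exceeds $Ns^2p$ with probability at most $Cpe^{-p}$. This gives the first condition of $\mathcal E$. ∎

### A.3. Oracle weights

Fix $z$ with $\Im z=h$, and put
$$R=(T-zI)^{-1},\qquad r=\|R\|_F,\qquad\delta_i=\operatorname{tr}\Gamma_iR,\qquad w_i=\frac1{a_i-\delta_i}.$$
These quantities are nonrandom. Since $r\le\sqrt p/h$ and $|\delta_i|\le sp/h$,
$$\max\{|\delta_i|,\ sr,\ s\sqrt N\,r,\ s\sqrt N/h\}\le1/C_0,\qquad|w_i-a_i|\le2sp/h.\tag{A.2}$$
Diagonalizing $T$ and using Minkowski's inequality gives $(\mathbb E|Rx_i|^4)^{1/2}\le2sr^2$.

If $\Delta=\Delta^T$ and $\|\Delta\|\le h/2$, then $G=(T-zI+\Delta)^{-1}$ is symmetric and equals $(I+R\Delta)^{-1}R$. Hence
$$\|G\|\le2/h,\qquad\|G\|_F\le2r,\qquad|Gx|\le2|Rx|.\tag{A.3}$$
Define
$$Q^\circ=\Big(\sum_iw_iP_i-zI\Big)^{-1},\qquad d_l^\circ=x_l^T\Big(\sum_{i\ne l}w_iP_i-zI\Big)^{-1}x_l .$$

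**Lemma A.3.** *If $C_0$ is large, these inverses exist on $\mathcal E$ and satisfy (A.3). Moreover, for each $l$,*
$$\mathbb E\,\mathbf 1_{\mathcal E}|\operatorname{tr}(Q^\circ-R)|\le Cs\sqrt N\,r^2,\qquad\mathbb E\,\mathbf 1_{\mathcal E}|d_l^\circ-\delta_l||Rx_l|^2\le Cs^2r^3 .$$

*Proof.* Move the index $l$ to the last position and relabel. Let $\mathcal F_j=\sigma(x_1,\dots,x_j)$ and
$$\Delta_j=\sum_{i\le j}(w_iP_i-a_i\Gamma_i).$$
Let $I_j$ indicate the event that $\|\Delta_i\|\le h/4$ and $|x_i|^2\le\theta h$ for all $i\le j$, with $I_0=1$. On $\mathcal E$, (A.1) and (A.2) give
$$\|\Delta_j\|\le\theta h+(\theta h+s)+2\theta^2h\le h/4 ,$$
where the bracket accounts for the moved index. So $\mathbf 1_{\mathcal E}\le I_N$.

Set
$$G_j=(T-zI+\Delta_j)^{-1},\qquad G_j'=(T-zI+\Delta_{j-1}-a_j\Gamma_j)^{-1},\qquad d_j=x_j^TG_j'x_j .$$
Then $G_0=R$, $G_N=Q^\circ$, and $d_N$ is the variable $d_l^\circ$ of the statement. The matrix $G_j'$ is $\mathcal F_{j-1}$-measurable. Bound (A.3) holds for $G_j'$ when $I_{j-1}=1$, and for $G_j$ when $I_j=1$.

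When $I_j=1$, the Sherman–Morrison formula and the resolvent identity give
$$G_j=G_j'-\frac{G_j'P_jG_j'}{a_j+d_j-\delta_j},\qquad G_{j-1}=G_j'-a_jG_j'\Gamma_jG_j'+G_j'\Gamma_jG_{j-1}\Gamma_jG_j' ,$$
and $|d_j|\le1/16$. Therefore, for nonrandom $A$ with $\|A\|\le1$,
$$\operatorname{tr}A(G_j-G_{j-1})=Z_j+U_j,\qquad Z_j=-a_j\operatorname{tr}\{AG_j'(P_j-\Gamma_j)G_j'\},$$
where
$$|U_j|\le8|d_j-\delta_j||Rx_j|^2+8s^2r^2/h .$$
The variables $I_{j-1}Z_j$ are martingale differences. By (B.ii), their variances are at most $16s^2r^4$.

Let
$$e=\max_j\sup_{\|A\|\le1}\mathbb E\,I_j|\operatorname{tr}A(G_j-R)|<\infty .$$
When $I_{j-1}=1$, (B.ii) and the identity $G_j'-G_{j-1}=a_jG_j'\Gamma_jG_{j-1}$ give
$$\big(\mathbb E[|d_j-\delta_j|^2\mid\mathcal F_{j-1}]\big)^{1/2}\le2sr+4s^2r^2+|\operatorname{tr}\Gamma_j(G_{j-1}-R)| .$$
Apply conditional Cauchy–Schwarz, and then the definition of $e$ with $A=\Gamma_j/s$. This yields
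$$\mathbb E\,I_{j-1}|d_j-\delta_j||Rx_j|^2\le Cs^2r^2(r+e).\tag{A.4}$$

Since $I_j$ is nonincreasing in $j$,
$$I_j|\operatorname{tr}A(G_j-R)|\le\Big|\sum_{i\le j}I_{i-1}Z_i\Big|+\sum_{i\le j}I_i|U_i| .$$
Taking expectations,
$$e\le4s\sqrt N\,r^2+CNs^2r^2(r+e+1/h).$$
By (A.2), the coefficient of $e$ on the right is at most $1/2$ when $C_0$ is large. Hence $e\le Cs\sqrt N\,r^2\le Cr$. This proves the first bound, and (A.4) with $j=N$ proves the second. ∎

### A.4. Completion of the proof

Work on $\mathcal E$. By Sherman–Morrison, $x_l^TQ^\circ x_l=d_l^\circ/(1+w_ld_l^\circ)$. Also $a_l\delta_l/(1+w_l\delta_l)=t(1-t)$ with $t=a_l\delta_l$, so
$$w_l=a_l\,\chi\Big(\frac{a_l\delta_l}{1+w_l\delta_l}\Big).$$
It follows that $|\omega_l(Q^\circ)-w_l|\le4|d_l^\circ-\delta_l|$.

By Lemma A.1, $\|H(Q^\circ)-T\|\le h/2$, so $\Psi(Q^\circ)$ satisfies (A.3). The contraction property and the resolvent identity now give
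$$\|\hat Q-Q^\circ\|_1\le2\|\Psi(Q^\circ)-Q^\circ\|_1\le32\sum_l|d_l^\circ-\delta_l||Rx_l|^2 .$$
By Lemma A.3 and (A.2), $\mathbb E\mathbf 1_{\mathcal E}|\operatorname{tr}(\hat Q-R)|\le Cs\sqrt N\,r^2$. The integral of $r^2$ along the line $\Im z=h$ is $\pi p/h$. Hence
$$\mathbb E\,\mathbf 1_{\mathcal E}\|\hat m-m_T\|_{(h)}\le Cs\sqrt N/h\le C/\sqrt p .$$

It remains to treat $\mathcal E^c$. Either $\hat m=m_S$, or Lemma A.1 gives
$$|\hat m-m_S|\le8\theta^2h\,\|(S-zI)^{-1}\|_F^2/p .$$
In both cases $\|\hat m-m_S\|_{(h)}\le1$. Applying (B.ii) to each entry,
$$\mathbb E\|S-T\|_F^2\le p^2Ns^2,\tag{A.5}$$
so $\mathbb E\|m_S-m_T\|_{(h)}^2\le C$ by (1.2). By Cauchy–Schwarz and Lemma A.2, the event $\mathcal E^c$ contributes at most $C/\sqrt p$. ∎

## Appendix B. Proof of Theorem 2.2

If $k\le q$, then $\mathcal R(p,\sqrt n)$ is bounded below and there is nothing to prove. Assume $k>q$, and condition throughout on $(\mu,\Theta,\tau)$.

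### B.1. The pre-averaged vectors

**Lemma B.1.** *Given the labels, the vectors (2.1) are independent and satisfy Assumption B with $s=C(1+y)/\sqrt n$. Averaging over the labels, $\mathbb E\,\mathcal W(F^T,F^{\mathrm{ICV}})\le Csn^{1/4}$.*

*Proof.* Put $c_v(i)=g_v(i)-g_v(i+1)$. Then $|c_v(i)|\le\pi/(2k)$ and $\xi_v=\sum_ic_v(i)Y_i$. Since $\sum_ic_v(i)=0$,
$$\xi_v=b_v+\int D_v(t)\Theta_t\,dW_t+\sum_ic_v(i)\varepsilon_i,\qquad b_v=\int D_v(t)\mu_t\,dt,$$
where $D_v(t)$ is diagonal with entries $\sum_ic_v(i)\mathbf 1\{t\le\tau_i^j\}$. By (A.ii),
$$\|D_v(t)-g_v(\lceil nt\rceil)I\|\le\pi q/(2k).\tag{B.1}$$
Also $D_v(t)=0$ unless $nt\in[i_0-\ell-q,\,i_0+\ell]$. Thus $|b_v|^2\le Cp/n$. Selected spans are at least $k>q$ apart, so the selected vectors are independent.

*Verification of Assumption B.* Let $\zeta=\xi_v-b_v$. Split the noise indices into residue classes modulo $q+1$ and apply Hölder's inequality. This gives $\mathbb Ee^{\langle u,\zeta\rangle}\le e^{C|u|^2/k}$. Together with the bound on $b_v$, it implies (B.i).

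For (B.ii), the part of $\xi_v^TA\xi_v$ that is linear in $\zeta$ has variance at most $C|b_v|^2k^{-1}\|A\|_F^2$. The variance of $\zeta^TA\zeta$ consists of two pairing terms, each at most $Ck^{-2}\|A\|_F^2$, and a fourth-cumulant term. Only the noise contributes to the latter, which equals
$$\sum_{i_1,\dots,i_4}c_v(i_1)\cdots c_v(i_4)\,\kappa_{i_1i_2i_3i_4}.$$
Here $\kappa_{i_1i_2i_3i_4}$ is $\operatorname{Cov}(\varepsilon_{i_1}^TA\varepsilon_{i_2},\varepsilon_{i_3}^TA\varepsilon_{i_4})$ minus its two pairing terms, each bounded by $K^2\|A\|_F^2$.

By $q$-dependence, $\kappa$ vanishes unless all four indices lie within $3q$ of each other. By the singular value decomposition and Minkowski's inequality,
$$\mathbb E|\varepsilon_i^TA\varepsilon_{i'}|^2\le C\|A\|_1^2\le Cp\|A\|_F^2 .$$
The cumulant term is therefore at most $Cpk^{-3}\|A\|_F^2\le Cyk^{-2}\|A\|_F^2$. This proves (B.ii).

*The bias.* The average of $T$ over the labels is $\bar T=\sum_v\alpha_v\mathbb E\xi_v\xi_v^T$. It is the sum of a drift part, a diffusion part and a noise part. The drift part has trace norm at most $Cp/k$.

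Call $i$ *interior* if $5k\le i\le n-4k$. For interior $i$ and each width $\ell$, the identity $\cos^2+\sin^2=1$ gives $\sum g_v(i)^2=1$, summed over the windows of that width. Hence $\sum_v\alpha_vg_v(i)^2=1$. Each time lies in the supports of boundedly many $D_v$. By (B.1), the diffusion part is therefore $\mathrm{ICV}+O(1/k)$ in operator norm.

The noise part is
$$\sum_{|i-i'|\le q}\beta(i,i')\,\mathbb E\varepsilon_i\varepsilon_{i'}^T,\qquad\beta(i,i')=\sum_v\alpha_vc_v(i)c_v(i').$$
We always have $\beta=O(k^{-2})$. If $i,i'$ are interior and $\lfloor i/k\rfloor=\lfloor i'/k\rfloor$, the addition formulas give
$$\beta(i,i')=\frac{16}3\sin^2\frac\pi{8k}\cos\frac{\pi(i-i')}{4k}-\frac43\sin^2\frac\pi{4k}\cos\frac{\pi(i-i')}{2k}=O(k^{-4}).$$
Only $O(k)$ pairs are not of this kind. The noise part thus has operator norm $O(k\cdot k^{-2}+nk^{-4})=O(1/k)$. Altogether, $\|\bar T-\mathrm{ICV}\|_1\le Cp/k$.

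*The effect of thinning.* Each selection indicator is independent of all but boundedly many others. Hence
$$\mathbb E\|T-\bar T\|_F^2\le C\sum_v\|\mathbb E\xi_v\xi_v^T\|_F^2\le Ckps^2 .$$
Now apply (1.2). ∎

We have $N\le3\sqrt n$ and $sn^{1/4}\le Ch/\sqrt p$. So Theorem 2.1, Lemma B.1 and (1.2) give
$$\mathbb E\|\hat m-m_{\mathrm{ICV}}\|_{(h)}\le C/\sqrt p\qquad\text{whenever }h\ge C_1\sqrt y\,(1+y)^{3/2}.\tag{B.2}$$

### B.2. A deconvolution inequality

**Lemma B.2.** *Let $F,G$ be distributions on $[0,1]$, let $M\ge2$, and put $\Lambda=\|m_F-m_G\|_{(h)}$. Then*
$$\mathcal W(F,G)\le\begin{cases}C\{h/\log M+\mathcal W_{hM}(F,G)+hM^2\Lambda\},&h<1,\\[2pt] C\{\log(1+h)/\log M+M\Lambda\},&h\ge1.\end{cases}$$

*Proof.* Suppose $g$ is entire and bounded by $B$ on the strip $|\Im z|\le h$. Since $m_F-m_G=O(|z|^{-2})$ at infinity, Cauchy's formula gives
$$\Big|\int g\,d(F-G)\Big|\le B\Lambda/\pi.\tag{B.3}$$
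Let $f$ be 1-Lipschitz on $\mathbb R$, with $f(0)=0$.

*Case $h<1$.* Fix a real Schwartz function $\varphi$ with integral $1$ and Fourier support in $[-1,1]$. Put $f_\delta=f*\delta^{-1}\varphi(\cdot/\delta)$. Then $|f-f_\delta|\le C\delta$, $|f_\delta'|\le C$ and $|f_\delta''|\le C/\delta$. Take $\delta=h/\log M$ and $b=hM$, and write
$$f=(f-f_\delta)+f_b+(f_\delta-f_b).$$
The first two terms contribute $C\delta+C\mathcal W_b(F,G)$. The third is bounded by $Cb$ and has Fourier support in $[-1/\delta,1/\delta]$. By the Paley–Wiener and Phragmén–Lindelöf theorems, it is entire and bounded by $Cbe^{h/\delta}=ChM^2$ on the strip. Apply (B.3).

*Case $h\ge1$.* Let $L=\lfloor\log M/\log(5h)\rfloor$. The claim is trivial if $L=0$. The function $u(z)=h\sin(z/h)$ maps $[0,1]$ into itself with derivative at least $1/2$, and $|u|\le2h$ on the strip.

Extend $f\circ u^{-1}$ to a bounded 2-Lipschitz function on $[-1,1]$. By Jackson's theorem, it is uniformly within $C/L$ of a polynomial $P$ of degree at most $L$. Bernstein's growth inequality gives $|P(\zeta)|\le C(2|\zeta|+1)^L$. Thus $|P\circ u|\le C(5h)^L\le CM$ on the strip. Apply (B.3) to $P\circ u$. ∎

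### B.3. Completion of the proof

Let $(\lambda_j,u_j)$ and $(\lambda'_l,u'_l)$ be the eigenpairs of $T$ and $S$. If $|f'|\le1$ and $|f''|\le1/b$, then
$$\operatorname{tr}\{f(S)-f(T)-f'(T)(S-T)\}=\sum_{j,l}\langle u_j,u_l'\rangle^2\{f(\lambda_l')-f(\lambda_j)-f'(\lambda_j)(\lambda_l'-\lambda_j)\}$$
has modulus at most $\|S-T\|_F^2/(2b)$. Also
$$|\operatorname{tr}f'(T)(S-T)|\le\sum_j|u_j^T(S-T)u_j|,$$
and by (B.ii) each summand has mean at most $s\sqrt N$. Taking $b=hM$, we obtain from (A.5) and Lemma B.1 that
$$\mathbb E\,\mathcal W_{hM}(F^S,F^{\mathrm{ICV}})\le C(h/\sqrt p+h/M)\le Ch/M.\tag{B.4}$$

By (A.i), $F^{\mathrm{ICV}}$ is supported on $[0,1]$, so $D(\hat F)\le D(F^{\mathrm{ICV}})$. Combine the triangle inequality with Lemma B.2, (B.2) and (B.4). The risk is at most
$$C\Big(\frac h{\log M}+\frac hM+\frac{hM^2}{\sqrt p}\Big)\ \text{ if }h<1,\qquad C\Big(\frac{\log(1+h)}{\log M}+\frac M{\sqrt p}\Big)\ \text{ if }h\ge1 .$$
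With $M=2p^{1/8}$, both are at most $C\log(1+h)/\log(1+p)$. Finally, $\log(1+h)\le C\log(1+\sqrt y)$. ∎

## Appendix C. Proofs of Theorem 2.3 and Corollary 2.1

**Reduction.** The matrix $(\min(i,i')/n)_{i,i'\le n}$ has eigenvalues
$$\kappa_j=\Big(4n\sin^2\frac{(2j-1)\pi}{4n+2}\Big)^{-1}\le\frac{9n}{4j^2}.$$
Write $\Sigma=(I+B)/2$. After an orthogonal transformation in time and a rescaling, the data become independent vectors
$$Z_j\sim N(0,I+t_jB),\qquad t_j=\frac{\kappa_j}{\kappa_j+2\sigma^2}\le1,\qquad\sum_jt_j^2\le C\sqrt n .$$
Put $\nu=C'\sqrt n$. Choose $C'\ge4$ so large that $\nu\ge\sum_jt_j^2$, and that $8\lceil\log_2(1+p)\rceil\le\sqrt p/2$ for all $p>2\nu$.

**The priors.** Let $L$ be a multiple of $8$ and let $0<\epsilon\le1/2$. With $U$ uniform on $\{0,\dots,L-1\}$, let $\pi_0$ and $\pi_1$ be the laws of
$$\epsilon\cos\frac{2\pi U}L\qquad\text{and}\qquad\epsilon\cos\frac{2\pi(U+1/2)}L .$$
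Their moments of order less than $L$ agree, because equally spaced nodes integrate trigonometric polynomials of degree less than $L$ exactly.

Let $J=\lceil p/2\rceil$ and let $u_1,\dots,u_J$ be a uniformly random orthonormal frame. Under prior $\iota\in\{0,1\}$, take $B=\sum_{a\le J}\beta_au_au_a^T$, with the $\beta_a$ i.i.d. from $\pi_\iota$. Let $\mathbb P_\iota$ be the resulting law of the data.

**Indistinguishability.** Change the law of the $\beta_a$ from $\pi_0$ to $\pi_1$ one index at a time. At step $a$, reveal all $(\beta_b,u_b)$ with $b\ne a$; this can only increase the total variation distance.

Given these variables, $u=u_a$ is uniform on the unit sphere of a known subspace of dimension $d=p-J+1\ge p/2$. The components of the data orthogonal to this subspace carry no information about $(\beta_a,u)$. Within the subspace, the data are $N(0,I_d+t_j\beta_auu^T)$.

Let $\mathcal L_{\beta,u}$ be their likelihood ratio with respect to standard Gaussian data. Under the latter law, a Gaussian integral gives
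$$\mathbb E\,\mathcal L_{\beta,u}\mathcal L_{\beta',u'}=\prod_j\big(1-t_j^2\beta\beta'\langle u,u'\rangle^2\big)^{-1/2}=\sum_{l\ge0}c_l(\beta\beta')^l\langle u,u'\rangle^{2l}.$$
Since $\sum_jt_j^{2l}\le\nu$ for all $l\ge1$, taking logarithms shows that $c_l$ is nonnegative and at most the $l$th Taylor coefficient of $(1-x)^{-\nu/2}$. Thus, for independent uniform $u,u'$,
$$c_l\le\prod_{i=0}^{l-1}\frac{\nu+2i}{2+2i},\qquad\mathbb E\langle u,u'\rangle^{2l}=\prod_{i=0}^{l-1}\frac{1+2i}{d+2i}.$$

Integrate $\beta$ and $\beta'$ against $\pi_0-\pi_1$; the terms with $l<L$ vanish. Bound the total variation distance by half the $L^2$ distance between the two mixture likelihood ratios, and sum over the $J$ steps. This gives
$$\mathrm{TV}(\mathbb P_0,\mathbb P_1)\le p\Big(\sum_{l\ge L}\epsilon^{2l}\prod_{i=0}^{l-1}\frac{\nu+2i}{d+2i}\Big)^{1/2}.\tag{C.1}$$

If $p\le2\nu$, take $\epsilon^2=p/(8\nu)$ and $L=8\lceil\log_2(1+p)\rceil$. Each factor in the product is at most $2\nu/p$. Hence (C.1) is at most $2p\,2^{-L}\le1/4$.

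If $p>2\nu$, take $\epsilon=1/2$ and $L=8\lceil\log(1+p)/\log(p/\nu)\rceil$, so that $L\le\sqrt p/2$. Every factor is at most $1$, and each of the first $L$ is at most $(\nu+2L)/d\le4\sqrt{\nu/p}$. Hence (C.1) is at most
$$2p(\nu/p)^{L/4}\le2p(1+p)^{-2}\le1/4 .$$

In both cases $\epsilon/L\ge c\,\mathcal R(p,\sqrt n)$.

**Separation.** Let $f(\lambda)$ be the distance from $\lambda$ to the set $\{(1+\beta)/2:\beta\in\operatorname{supp}\pi_0\}$. It is 1-Lipschitz. Since $0\in\operatorname{supp}\pi_0$, we have $\int f\,dF^\Sigma=0$ under prior $0$.

Under prior $1$, each $\beta_a$ satisfies $|\beta_a|\le\epsilon/\sqrt2$ with probability $1/2$. By the mean value theorem, such a $\beta_a$ is at distance at least $\epsilon/L$ from $\operatorname{supp}\pi_0$. With probability at least $1/2$, this happens for at least $J/2$ indices, and then
$$\int f\,dF^\Sigma\ge\gamma:=\epsilon/(8L).$$

Consider the event $\{\int f\,d\check F\ge\gamma/2\}$. It shows that the probabilities of $\{\mathcal W(\check F,F^\Sigma)\ge\gamma/2\}$ under the two priors sum to at least $1-\frac14-\frac12=\frac14$. One of the two Bayes risks is therefore at least $\gamma/16$. This proves Theorem 2.3. ∎

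**Proof of Corollary 2.1.** The lower bound is the argument above with $t_1=\dots=t_N=1$ and $\nu=C'N$. For the upper bound, divide the samples by $\sqrt N$ and take all $a_i=1$. Then $T=\Sigma$, and Assumption B holds with $s=3/N$. Apply Theorem 2.1 and the argument of Section B.3 with $h=C_0s\sqrt{p(N+p)}$. ∎

## Appendix D. Proof of Theorem 2.4

Put $\rho=\sqrt{\theta h}$. For a $p\times N$ matrix $\mathbf X$, let $\hat m_{\mathbf X}$ be the estimator of Step 1 computed from its columns. If $\|\mathbf X\|\le\rho$, then $V\le\theta^2h^2$, so (2.2) applies.

**Lemma D.1.** *If $\|\mathbf X\|,\|\mathbf X'\|\le\rho$, then $\|\hat m_{\mathbf X}-\hat m_{\mathbf X'}\|_{(h)}\le C\|\mathbf X-\mathbf X'\|_F/\sqrt{ph}$.*

*Proof.* Let $Q,Q'$ be the two solutions of (2.2), with weight vectors $\omega,\omega'$. Put $H=\mathbf X\operatorname{diag}(\omega)\mathbf X^T$, define $H'$ likewise, and let $\Delta=\|\mathbf X-\mathbf X'\|_F$. Since $\|H\|,\|H'\|\le2\theta h$, we have $\|Q\|,\|Q'\|\le2/|z|$. Moreover,
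$$|\omega-\omega'|\le2\|\mathbf X^TQ\mathbf X-\mathbf X'^TQ'\mathbf X'\|_F\le8\rho\Delta/h+2\rho^2\|Q-Q'\|_F ,$$
$$\|H-H'\|_F\le4\rho\Delta+\rho^2|\omega-\omega'| .$$
By the resolvent identity,
$$\|Q-Q'\|_F\le20\rho\Delta/|z|^2+8\theta^2\|Q-Q'\|_F .$$
Hence $|\hat m_{\mathbf X}-\hat m_{\mathbf X'}|\le C\rho\Delta/(\sqrt p\,|z|^2)$. Integrate along $\Im z=h$. ∎

As before, we may assume that $k>q$, and also that $\eta'\le1$.

**A reference model.** Consider the price process $\int\Theta_t(I-\Pi)dW_t$. In the first case of (C.iii), keep the noise. In the second, replace it by i.i.d. $N(0,\sigma^2)$ noise. This model satisfies Assumption A, once $\Pi W$ is replaced by an independent copy. Its integrated covariance $T^\circ$ satisfies $\|T^\circ-\mathrm{ICV}^\circ\|_1\le\eta p$.

In the second case we couple the two noises as follows. Given the labels, the entries of the selected pre-averaged noise vectors are independent. Each is a sum of $O(k)$ terms with coefficients $O(1/k)$ and variance of order $\sigma^2/k$. By the Lindeberg theorem, each standardized entry converges in law to a standard Gaussian. The second moments are equal, so the convergence also holds in quadratic Wasserstein distance. We can therefore couple each entry with its Gaussian counterpart, with mean squared error $o(1/k)$.

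Let $\mathbf X$ and $\mathbf X^\circ$ be the matrices with columns (2.1) in the actual and reference models. Then
$$\mathbf X=\mathbf X^\circ+\mathbf L+\mathbf E,\qquad\operatorname{rank}\mathbf L\le\eta p,\qquad\mathbb E\|\mathbf E\|_F^2\le C(y+\eta'p).$$
Here $\mathbf L$ comes from $\Theta'$. The matrix $\mathbf E$ collects the drift, the coupling error and the integrals of $\Theta_t\Pi\,dW_t$, the last being bounded by Itô's isometry.

**Clipping.** By Lemmas A.2 and B.1, the event $\mathcal G=\{\|\mathbf X^\circ\|\le\rho\}$ has probability at least $1-4e^{-p}$ when $C_2$ is large. Clipping singular values, denoted by $\operatorname{cl}$, is the Frobenius projection onto the convex set $\{\|\cdot\|\le\rho\}$. It is therefore 1-Lipschitz.

On $\mathcal G$, at most $\eta p$ singular values of $\mathbf X^\circ+\mathbf L$ exceed $\rho$. So $\operatorname{cl}(\mathbf X^\circ+\mathbf L)-\mathbf X^\circ$ has rank at most $2\eta p$ and norm at most $2\rho$. Thus
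$$\|\operatorname{cl}(\mathbf X)-\mathbf X^\circ\|_F\le\|\mathbf E\|_F+2\rho\sqrt{2\eta p}\qquad\text{on }\mathcal G .$$
Lemma D.1, (B.2) and (1.2) now give
$$\mathbb E\,\mathbf 1_{\mathcal G}\|\hat m_{\operatorname{cl}(\mathbf X)}-m_{\mathrm{ICV}^\circ}\|_{(h)}\le C(p^{-1/2}+\sqrt{\eta'}).$$

Since $h\ge1$, the estimator $\tilde F$ minimizes only the first term of (2.3). The same bound therefore holds with $m_{\tilde F}$ in place of $\hat m_{\operatorname{cl}(\mathbf X)}$. Apply Lemma B.2 with $M=2+\min\{p,1/\eta'\}^{1/4}$. On $\mathcal G^c$ the loss is at most $1$, which contributes at most $4e^{-p}$. ∎
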